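\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1.}\quad}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\set}{\mathcal{S}(M)}

\begin{document}
\title{Finite-time blowup and critical mass for long-wave unstable thin film
equations with nonlinear mobility in one and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the equation $h_t=-\nabla\cdot(h^n\nabla\Delta h)-\nabla\cdot(h^m\nabla h)$
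on a $d$-dimensional torus, where scaling predicts blowup for $m\ge n+\frac2d$.
For $d=2$, $0<n\le3$ and $n+1<m<n+2$ we prove that positive initial data of low
energy lead to finite-time blowup, for any mass and without any symmetry. Hence
$n+1$ is the critical exponent for all these mobilities, including the no-slip
case $n=3$. At the critical exponent $m=n+\frac2d$ itself we identify the mass
above which finite-time blowup occurs, for $1\le n\le2$ if $d=2$ and for
$0<n\le\frac{17}4$ if $d=1$. The proofs replace the usual moment identities by a
bound for the energy in terms of its dissipation, a method which comes from the
fully parabolic Keller-Segel system.
\end{abstract}

\section{Introduction}

We are concerned with nonnegative solutions of the long-wave unstable thin film equation
\begin{equation}\label{0}
\left\{\begin{array}{ll}
h_t=-\nabla\cdot(h^n\nabla\Delta h)-\nabla\cdot(h^m\nabla h), & x\in\Omega,\ t>0,\\[1mm]
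h(x,0)=h_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
on the torus $\Omega=(\R/L\mathbb Z)^d$, where $d\in\{1,2\}$ and $L>0$. The initial
datum $h_0\in C^1(\Omega)$ is positive, and the exponents satisfy
\[
n>0\qquad\mbox{and}\qquad p:=m-n+1\in(1,3].
\]

Here $h$ is the height of a viscous film which is smoothed by surface tension and
destabilized by a second order term. The no-slip condition at the substrate gives
$n=3$, while $n=2$ corresponds to dominant Navier slip and $n=1$ to a Hele-Shaw cell.
For $d=1$, Bertozzi and Pugh \cite{BP1} proved boundedness of solutions when $m<n+2$
and conjectured that blowup becomes possible when $m\ge n+2$. In dimension $d$ the
same scaling argument singles out the exponent $m=n+\frac2d$.

The main tool for proving blowup has been the second moment. If $n=1$, its time
derivative is bounded by a multiple of the energy. This gave finite-time blowup
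on the line \cite{BP2} and later in higher dimensions \cite{TK,LW,Bi}. For $n\ne1$
that identity is lost. Using a moment of the entropy instead, Chugunova, Pugh and
Taranets \cite{CPT} (see also \cite{CT}) obtained blowup on the line for a range of
exponents with $n<2$, which meets the critical line $m=n+2$ for $1\le n<2$. They name
the whole range $0<n<3$, $m\ge n+2$ as their goal. On the critical line, the critical
mass was identified in \cite{WBB}, and self-similar blowup solutions were constructed
for $0<n<\frac32$ in \cite{SP}. Similarity solutions in higher dimensions were studied
by asymptotic and numerical methods in \cite{EGK}. Finally, \cite{EPJ} announces a
proof of the blowup part of the one-dimensional conjecture for power laws. We have
seen only its abstract, which does not say whether $m=n+2$ is included. We do not
discuss $m>n+2$ here.

A film on a plane substrate, however, has $d=2$. In the range $n+1\le m<n+2$ all
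solutions depending on one variable are bounded, so nothing can be inferred from the
one-dimensional theory. As far as we know, finite-time blowup in this range has been
proved only for $n=1$. We approach the problem by the method which Winkler \cite{Wi}
introduced for the Keller-Segel system and which Cie\'slak and Stinner \cite{CS}
extended to nonlinear diffusion and sensitivity. One views the solution at a fixed time
as an approximate steady state, and a Pohozaev-type argument then bounds the negative
part of the Liapunov functional by a sublinear power of its dissipation rate. (For
another kind of singularity, the rupture of one-dimensional films, an energy criterion
appears in \cite{CK}.)

Three additional ingredients are needed. First, the radial symmetry used in
\cite{Wi,CS} is replaced by a periodic Pohozaev field adapted to the solution.
Second, for $n>2$ the dissipation gives too little information where the film is thin,
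and in two dimensions we compensate for this by an entropy estimate. Third, in the
one-dimensional critical case we truncate each drop at a level determined by its pressure.

To state the results we put $Q:=\Delta h+\frac1ph^p$, so that \eqref{0} reads
$h_t+\nabla\cdot(h^n\nabla Q)=0$. The Liapunov functional and its dissipation rate are
\[
\F(h):=\frac12\io|\nabla h|^2-\frac1{p(p+1)}\io h^{p+1},\qquad
\D(h):=\int_{\{h>0\}}h^n|\nabla Q|^2 .
\]
Functions in $H^2(\Omega)$ are continuous, and for $M>0$ we define
\[
\set:=\Big\{h\in H^2(\Omega)\ \Big|\ h\ge0,\ \io h=M,\
Q\in H^1_{loc}(\{h>0\}),\ \D(h)<\infty\Big\}.
\]
Let $M=\io h_0$. A {\em weak solution} on $[0,T)$ is a function
\[
h\in C^0([0,T);L^2(\Omega))\cap L^\infty_{loc}([0,T);H^1(\Omega))
\cap L^2_{loc}([0,T);H^2(\Omega))
\]
such that $h(0)=h_0$, $h(t)\in\set$ for a.e.\ $t$,
\begin{equation}\label{liap}
\F(h(t))+\int_0^t\D(h(s))\,ds\le\F(h_0)\qquad\mbox{for all }t\in(0,T),
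\end{equation}
and $h_t+\nabla\cdot(1_{\{h>0\}}h^n\nabla Q)=0$ in the sense of distributions.
Positive classical solutions are weak solutions.

We say that $h_0$ {\em leads to finite-time blowup} if it admits no weak solution on
$[0,\infty)$. By Lemma~\ref{lem2.1} below, there is then a weak solution on a bounded
interval $[0,T_{max})$ with
\begin{equation}\label{bu}
\limsup_{t\nearrow T_{max}}\|h(t)\|_{L^{p+1}(\Omega)}=\infty .
\end{equation}
Our main result is the following. Unless stated otherwise, constants may depend on $n$,
$m$ and $L$.

\begin{theo}\label{theo1}
Let $d=2$ and assume that either
\begin{equation}\label{super}
0<n\le3\quad\mbox{and}\quad n+1<m<n+2,
\end{equation}
or
\begin{equation}\label{crit}
1\le n\le2\quad\mbox{and}\quad m=n+1.
\end{equation}
For each $M>0$ there are positive constants $K(M)$ and $C(M)$ such that, for all $A>0$,
every element $h_0$ of
\begin{align*}
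\B(M,A):=\Big\{h_0\in C^1(\Omega)\ \Big|\ &h_0>0,\ \io h_0=M,\ \io h_0^{-3/2}\le A,\\
&\F(h_0)\le-K(M)(1+A)\Big\}
\end{align*}
leads to finite-time blowup. More precisely, if $h$ is a weak solution on $[0,T)$
starting from $h_0$, then $T\le C(M)|\F(h_0)|^{-1/32}$.
\end{theo}

Next we describe when such data exist. If $p=1+\frac2d$, let $C_*$ be the best constant in
\begin{equation}\label{GN}
\int_{\R^d}|u|^{p+1}\le C_*\|u\|_{L^1(\R^d)}^{2/d}\int_{\R^d}|\nabla u|^2,
\qquad\mbox{and let}\quad M_c:=\Big(\frac{p(p+1)}{2C_*}\Big)^{d/2}.
\end{equation}
For $d=1$ one has $M_c=2\pi\sqrt{2/3}$, see \cite{WBB}. Part (iii) of the next theorem is
of a known type \cite{BP1,WBB,LW} and is included to show optimality.

\begin{theo}\label{theo2}
\begin{enumerate}
\item[(i)] Let $d=2$, $M>0$ and $1\le r<m-n$, and assume \eqref{super}. Then
$\bigcup_{A>0}\B(M,A)$ is dense, in the norm of $L^r(\Omega)$, among the positive
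$C^1$ functions of mass $M$.
\item[(ii)] Let $m=n+\frac2d$ and $M>M_c$. Then there are smooth functions $h_j$ of mass
$M$ with $\inf_j\min h_j>0$ and $\F(h_j)\to-\infty$.
\item[(iii)] If $m<n+\frac2d$, or if $m=n+\frac2d$ and $\io h_0<M_c$, then \eqref{0} has a
global weak solution, and every weak solution is bounded in $H^1(\Omega)$.
\end{enumerate}
\end{theo}

The two theorems immediately give the critical exponent and the critical mass in the plane.

\begin{cor}
Let $d=2$ and $0<n\le3$. If $m<n+1$, no initial datum leads to finite-time blowup. If
$n+1<m<n+2$, there are smooth positive data of any prescribed mass which do.
\end{cor}

\begin{cor}
Let $d=2$, $1\le n\le2$ and $m=n+1$. No initial datum of mass $M<M_c$ leads to finite-time
blowup. For every $M>M_c$ there are smooth positive data of mass $M$ which do.
\end{cor}

In one dimension we can treat the critical exponent for more mobilities. Moreover, the
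energy threshold is explicit: it is the energy of the flat film, which is a steady state,
so it cannot be improved.

\begin{theo}\label{theo3}
Let $d=1$, $m=n+2$ and $0<n\le\frac{17}4$. Then every $h_0$ of mass $M$ with
\[
\F(h_0)<\F(M/L)=-\frac{M^4}{12L^3}
\]
leads to finite-time blowup. Such data exist for every $M>M_c$. If $M>2\pi$, they include
$\frac ML+\eps\cos\frac{2\pi x}L$ for all small $\eps\ne0$.
\end{theo}

\begin{rem}\rm
We leave open the cases $d=2$ with $n>3$, $d=2$ with $m=n+1$ and $n\notin[1,2]$, and $d=1$
with $m=n+2$ and $n>\frac{17}4$. In the last of these the inequality on which our proof
rests is false, see Remark~\ref{rem5}.
\end{rem}

\section{Preliminaries}

We first provide weak solutions and an extensibility criterion. The construction follows
\cite{BF,EG,Gr}. We include it because we need \eqref{liap} for large data.

\begin{lem}\label{lem2.1}
There are $T_{max}\in(0,\infty]$ and a weak solution of \eqref{0} on $[0,T_{max})$ such
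that either $T_{max}=\infty$ or \eqref{bu} holds.
\end{lem}

\proof Define $G$ by $G''(s)=s^{-n}$ and $G(1)=G'(1)=0$. We show that whenever $h_0\ge0$,
$\|h_0\|_{H^1}\le R$ and $\io G(h_0)<\infty$, there is a weak solution on a closed interval
$[0,\tau]$, with $\tau=\tau(R)>0$ and $\io G(h(\tau))<\infty$. The lemma follows by
repeating this step. Indeed, the energy inequalities add up. If the sum of the time steps is
finite, then $\|h(t)\|_{H^1}$ is unbounded, and \eqref{liap} gives \eqref{bu}.

For $\eps\in(0,1)$ let $\mu_\eps(s):=\eps+\min\{s_+^n,1/\eps\}$, and read the powers in $Q$
and $\F$ as powers of the positive part. Let $P_N$ be the projection onto trigonometric
polynomials of degree at most $N$. The system of ordinary differential equations
\[
u_t=-P_N\nabla\cdot(\mu_\eps(u)\nabla q),\qquad q=\Delta u+\tfrac1pP_N(u_+^p),
\qquad u(0)=P_Nh_0,
\]
conserves mass and satisfies $\frac d{dt}\F(u)=-\io\mu_\eps(u)|\nabla q|^2$. As long as
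$\|u(t)-u(0)\|_{L^4}\le1$, this bounds $\|u\|_{H^1}$ and $\iint\mu_\eps(u)|\nabla q|^2$ in
terms of $R$. The flux is then bounded in $L^2_tL^1_x$, whence
$\|u(t)-u(s)\|_{H^{-3}}\le C(R)|t-s|^{1/2}$. By interpolation, $u$ has a modulus of
continuity in each $L^r(\Omega)$, $r<\infty$, which is independent of $N$ and $\eps$.
Therefore all these bounds hold on an interval $[0,\tau(R)]$.

For fixed $\eps$, moreover, $q$, $u$ and $u_t$ are bounded in $L^2_tH^1_x$, $L^2_tH^2_x$ and
$L^2_tH^{-1}_x$, respectively. Letting $N\to\infty$ we obtain a solution $h_\eps$ of
$\partial_th_\eps+\nabla\cdot(\mu_\eps(h_\eps)\nabla Q_\eps)=0$ which obeys the same bounds
and the energy inequality. Let $G_\eps''=1/\mu_\eps$ and $G_\eps(1)=G_\eps'(1)=0$. Testing
with $G_\eps'(h_\eps)\in L^2_tH^1_x$ gives
\[
\io G_\eps(h_\eps(t))+\frac12\int_0^t\!\!\io|\Delta h_\eps|^2
\le\io G_\eps(h_0)+\frac12\int_0^t\!\!\io|h_\eps|^{2p}\le C,
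\]
because $G_\eps(s)\le G(s)+(s-1)^2$ for $s\ge0$. Also, $G_\eps(s)\ge s^2/(2\eps)$ for $s<0$.

Along a sequence $\eps_i\to0$ we thus have $h_\eps\to h\ge0$ in $C^0_tL^r_x$ for all
$r<\infty$, weakly in $L^2_tH^2_x$, and, by interpolation, uniformly in $\Omega$ for
a.e.\ $t$. In $L^2(\Omega\times(0,\tau))$ we have $Q_\eps\rightharpoonup Q$,
$\mu_\eps(h_\eps)^{1/2}\to h^{n/2}$ and $\mu_\eps(h_\eps)^{1/2}\nabla Q_\eps\rightharpoonup g$
for some $g$. Hence $h_t+\nabla\cdot(h^{n/2}g)=0$.

To identify $g$, take a ball $U$ with rational centre and radius and $j\in\mathbb N$. Let $E$
be the set of times at which $h_{\eps_i}\ge1/j$ in $U$ for all $i\ge j$. Then
$\nabla Q_\eps\rightharpoonup h^{-n/2}g$ in $L^2(U\times E)$. These countably many sets cover
$\{h(t)>0\}$ for a.e.\ $t$. So $h(t)\in\set$ and $g=h^{n/2}\nabla Q$ in $\{h(t)>0\}$ for
a.e.\ $t$. Lower semicontinuity yields \eqref{liap}, and Fatou's lemma yields
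$\io G(h(\tau))<\infty$. \qed

The next inequality underlies the entropy estimates of \cite{DGG}.

\begin{lem}\label{lem2.2}
For $a\in[0,\frac12)$ there is $c>0$ such that all positive $v\in H^2(\Omega)$ satisfy
\[
I:=\io\Delta v\;\nabla\cdot(v^{-a}\nabla v)\ge
c\io\big(v^{-a}|\Delta v|^2+v^{-a-2}|\nabla v|^4\big).
\]
\end{lem}

\proof We may assume that $v$ is smooth. Let $A_1=\io v^{-a}|\Delta v|^2$,
$A_2=\io v^{-a}|D^2v|^2$, $B_1=\io v^{-a-1}|\nabla v|^2\Delta v$,
$B_2=\io v^{-a-1}D^2v\nabla v\cdot\nabla v$ and $E=\io v^{-a-2}|\nabla v|^4$.
Integration by parts shows that $I=A_1-aB_1=A_2-aB_2$ and $B_1+2B_2=(1+a)E$. Since
$B_i^2\le A_iE$, we get $(1+a)^2E\le3(A_1+2A_2)$. Consequently
$3I=A_1+2A_2-a(1+a)E\ge\frac{1-2a}{1+a}(A_1+2A_2)$, and the claim follows. \qed

We shall use this with $a=\frac49$. For $d=2$ and $h\in\set$ let
\[
\G(h):=\io h^{\frac{14}9-n},\qquad
Z(h):=1+\int_{\{h>0\}}h^{-\frac49}|\Delta h|^2+\io\big|\nabla h^{\frac7{18}}\big|^4,
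\]
where the value $+\infty$ is allowed. Applying the Gagliardo-Nirenberg inequality
$\|u\|_{L^\infty}^{r+4}\le C\|u\|_{W^{1,4}}^4\|u\|_{L^r}^r$ to $u=h^{7/18}$, we obtain
\begin{equation}\label{sup}
\|h\|_{L^\infty}^{\ell+\frac{14}9}\le C(\ell,M)\,Z(h)\io h^\ell\qquad\mbox{for all }\ell\ge1 .
\end{equation}
The following estimate is of the type found in \cite{BBD,DGG}. We check that it holds for
every weak solution.

\begin{lem}\label{lem2.3}
Let $d=2$, $n>2$ and $2\le p\le3$. There is $C>0$ such that every weak solution on $[0,T)$
satisfies, for all $t<T$,
\[
\G(h(t))+\int_0^tZ(h)\le C\Big(\G(h_0)+t+\int_0^t\!\!\io h^{p-\frac{13}9}|\nabla h|^2\Big)<\infty .
\]
\end{lem}

\proof The right-hand side is finite because $h\in L^2_tL^\infty_x\cap L^\infty_tH^1_x$. Fix
a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For
$\delta,\eta>0$ and $a=\frac49$ put $v:=h+\eta$ and
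\[
\Phi(s):=\int_s^\infty(\sigma-s)\,\zeta(\sigma/\delta)\,(\sigma+\eta)^{-a}\sigma^{-n}\,d\sigma .
\]
The derivatives $\Phi'$ and $\Phi''$ are bounded, the flux lies in $L^2_tL^{3/2}_x$, and
$\nabla h\in L^2_tL^3_x$. Hence mollification in $x$ justifies the chain rule, which gives
\begin{align*}
\io\Phi(h(t))-\io\Phi(h_0)&=\int_0^t\!\!\io\zeta(h/\delta)v^{-a}\nabla h\cdot\nabla Q\\
&=-\int_0^t\!\!\io Q\;\nabla\cdot\big(\zeta(h/\delta)v^{-a}\nabla h\big).
\end{align*}
Lemma~\ref{lem2.2} with exponent $0$, applied to $h+\eps$ with $\eps\searrow0$, shows that
$1_{\{h>0\}}|\nabla h|^2/h\in L^2_tL^2_x$. The term containing $\zeta'$ is at most
$C(\eta)\iint_{\{\delta<h<2\delta\}}|Q||\nabla h|^2/h$, so it vanishes as $\delta\to0$. Since
$\nabla h$ and $D^2h$ vanish a.e.\ on $\{h=0\}$, the right-hand side converges to
\[
-\int_0^t\!\!\io\Delta v\;\nabla\cdot(v^{-a}\nabla v)+\int_0^t\!\!\io h^{p-1}v^{-a}|\nabla h|^2 .
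\]
We apply Lemma~\ref{lem2.2} to the first term and $v\ge h$ to the second. As
$\delta,\eta\searrow0$, $\Phi(s)$ increases to a positive multiple of $s^{2-a-n}$, and
monotone convergence completes the proof. \qed

\section{Blowup in two dimensions: bounds for the Liapunov functional}

Throughout this section $d=2$, $2\le p<3$ and $h\in\set$, and we write $Y:=\io h^{p+1}$.
Constants may depend on $M$, but not on $h$. Our aim is to bound $-\F$ in terms of $\D$
(Theorem~\ref{theo3.4}). The central step is the construction of a periodic substitute for
the Pohozaev field $x$.

\begin{lem}\label{lem3.1}
For each $h\in\set$ there is a smooth vector field $X$ on $\Omega$ with
\begin{equation}\label{X}
|X|\le2L,\qquad\io|\nabla\cdot X|^2\le C\Big(1+\io h^{p-1}\Big)
\end{equation}
such that
\begin{equation}\label{poh}
-4\F(h)+\frac{2(p-2)}{p(p+1)}\,Y\le\io Q\;\nabla\cdot(hX)+C\Big(1+Y^{\frac{2(p-2)}{p-1}}\Big).
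\end{equation}
\end{lem}

We prepare the proof by two lemmata. For $i=1,2$ we abbreviate
\[
\tau_i:=\frac{h^{p+1}}{p+1}-\frac12|\nabla h|^2-(\partial_ih)^2 .
\]

\begin{lem}\label{lem3.2}
If $\xi=\xi(x_i)$ is smooth and $L$-periodic, then
\[
\io Q\,\partial_i(h\xi)=\io\xi'\tau_i+\frac12\io\xi'''h^2 .
\]
\end{lem}

\proof Add the following three identities, each obtained by integration by parts:
\begin{align*}
\io\xi'h\Delta h&=-\io\xi'|\nabla h|^2+\frac12\io\xi'''h^2,\\
\io\xi\,\partial_ih\,\Delta h&=-\io\xi'(\partial_ih)^2+\frac12\io\xi'|\nabla h|^2,\\
\frac1p\io h^p\,\partial_i(h\xi)&=\frac1{p+1}\io\xi'h^{p+1}.
\end{align*}
\qed

Periodicity forbids the choice $\xi'\equiv1$. We therefore let $\xi$ decrease in a narrow
strip, chosen so that the norm of $h$ in $L^{p-1}$ is small there. Localized Sobolev
inequalities of the kind used below are familiar from chemotaxis, see \cite{SS}.

\begin{lem}\label{lem3.3}
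For $i=1,2$ there is a smooth $L$-periodic function $\phi=\phi(x_i)\ge0$ with mean value $1$
such that, with $\Lambda:=1+\io h^{p-1}$,
\[
\io\phi^2\le C\Lambda\qquad\mbox{and}\qquad
\io\phi\,\tau_i+\frac12\io\phi''h^2\le C\Lambda^{\frac{2p}{p-1}} .
\]
\end{lem}

\proof Let $N$ be the least integer with $N\ge\eta^{-1}\io h^{p-1}$, where $\eta>0$ is fixed
below. Among the $N$ strips $\{jL/N<x_i<(j+1)L/N\}$ there is one, $\Sigma$, on which the
integral of $h/M+h^{p-1}/\io h^{p-1}$ is at most $2/N$. Thus
\begin{equation}\label{strip}
\int_\Sigma h\le\frac{2M}N,\qquad\int_\Sigma h^{p-1}\le2\eta .
\end{equation}
Fix $\chi_0\in C_0^\infty((0,1))$ with $0\le\chi_0\le1$ and $c_0:=\int_0^1\chi_0^4>0$. Let
$\chi:=\chi_0(Nx_i/L-j)$ in $\Sigma$ and $\chi:=0$ elsewhere. Then $\phi:=N\chi^4/c_0$ has
mean value $1$, and $\io\phi^2\le CN$. Put
\[
U:=N^2\io\chi^2h^2,\qquad V:=\io\chi^4h^{p+1},\qquad W:=\io\chi^4|\nabla h|^2 .
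\]
We apply the embedding $W^{1,1}(\Omega)\subset L^2(\Omega)$ to $\chi^2h^{(p+1)/2}$. With the
Cauchy-Schwarz inequality and \eqref{strip}, this gives
\[
V\le C\Big(\int_\Sigma h^{\frac{p-1}2}\big(\chi^2|\nabla h|+N\chi h\big)\Big)^2\le c_1\eta\,(W+U),
\]
where $c_1$ is independent of $\eta$. Choose $\eta:=1/(4c_1)$. Then
\[
\io\chi^4\tau_i+\frac12\io(\chi^4)''h^2\le V-\frac12W+CU\le-V+CU .
\]
Since $\chi^{2p}\le\chi^4$, H\"older's inequality and \eqref{strip} yield
$U\le N^2V^{1/p}(2M/N)^{1-1/p}$. By Young's inequality, $-V+CU\le CN^{\frac{2p}{p-1}-1}$. It
remains to multiply by $N/c_0$ and to use $N\le C\Lambda$. \qed

\proofof{Lemma~\ref{lem3.1}} For $i=1,2$ take $\phi$ from Lemma~\ref{lem3.3} and let
$X_i:=\int_0^{x_i}(1-\phi)$. This function is periodic with $|X_i|\le L$, and \eqref{X}
holds. Lemmata~\ref{lem3.2} and~\ref{lem3.3} give
\[
\io(\tau_1+\tau_2)\le\io Q\;\nabla\cdot(hX)+C\Lambda^{\frac{2p}{p-1}} .
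\]
The left-hand side equals $\frac2{p+1}Y-2\io|\nabla h|^2$, which is the left-hand side of
\eqref{poh}. Finally, $\io h^{p-1}\le M^{2/p}Y^{(p-2)/p}$ by H\"older's inequality. \qed

We now estimate the integral in \eqref{poh} in two different ways.

\begin{theo}\label{theo3.4}
There are $K_0\ge1$ and $C>0$ such that every $h\in\set$ with $\F(h)\le-K_0$ has the
following properties.
\begin{enumerate}
\item[(i)] If \eqref{crit} holds, or if \eqref{super} holds with $n\le2$, then
\begin{equation}\label{e1}
-\F(h)\le C\,\D(h)^{2/3}.
\end{equation}
\item[(ii)] If \eqref{super} holds with $n>2$, and $\G(h)$ and $Z(h)$ are finite, then
\begin{align}
Y^2&\le C\,\D(h)\,(1+\G(h))^{9/13},\label{e2}\\
Y&\le C\big(k^{-1/2}\D(h)^{1/2}+k^{5/6}Z(h)^{3/4}\big)\qquad\mbox{for all }k\in(0,1].\label{e3}
\end{align}
\end{enumerate}
\end{theo}

\proof Let $\Pi:=\io Q\,\nabla\cdot(hX)$ with $X$ from Lemma~\ref{lem3.1}. We have
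$Y\ge-\F\ge K_0$, and the exponent of $Y$ on the right of \eqref{poh} is less than $1$ and
vanishes for $p=2$. For large $K_0$ it follows that
\[
-\F\le C\,\Pi\quad\mbox{if }p=2,\qquad\qquad-\F\le Y\le C\,\Pi\quad\mbox{if }2<p<3 .
\]
If $u\in H^1(\Omega)$ has compact support in $\{h>0\}$ and $0\le u\le h$, then
\begin{equation}\label{cs}
\io Q\;\nabla\cdot(uX)=-\io uX\cdot\nabla Q\le2L\,\D^{1/2}\Big(\int_{\{u>0\}}h^{2-n}\Big)^{1/2}.
\end{equation}
We take $u=(h-\delta)_+$ and let $\delta\to0$. Since $Q\in L^2(\Omega)$, this gives
\[
\Pi^2\le C\,\D\int_{\{h>0\}}h^{2-n}.
\]
Under \eqref{crit} the last integral is at most $|\Omega|+M$, so $\F^2\le C\D$. Under
\eqref{super} with $n\le2$ it is at most $|\Omega|+\io h^2\le CY^{1/p}\le CY^{1/2}$, so
$Y^{3/2}\le C\D$. Either bound implies \eqref{e1}. For $2<n\le3$ the integral is at most
$C\G^\kappa$ with $\kappa=\frac{n-2}{n-14/9}\le\frac9{13}$, which proves \eqref{e2}.

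To prove \eqref{e3} we split $h=u+v$ with $v:=\min\{h,(2k-h)_+\}$. As $u=0$ on $\{h\le k\}$
and $k^{2-n}\le k^{-1}$, \eqref{cs} shows that $u$ contributes at most $Ck^{-1/2}\D^{1/2}$ to
$\Pi$. With $E:=\{h<2k\}$, the contribution of $v$ is at most
\begin{equation}\label{low}
\|Q\|_{L^2(E)}\big(k\|\nabla\cdot X\|_{L^2(\Omega)}+2L\|\nabla h\|_{L^2(E)}\big).
\end{equation}
The definition of $Z$ gives $\|\Delta h\|_{L^2(E)}\le Ck^{2/9}Z^{1/2}$. The same bound holds
for $Q$, since $h^p\le Ck^p$ on $E$. Next,
\[
\int_E|\nabla h|^2=\io(2k-h)_+\Delta h\le Ck^{11/9}Z^{1/2}.
\]
Finally, \eqref{X} and \eqref{sup} with $\ell=1$ yield
$\|\nabla\cdot X\|_{L^2}^2\le C(1+\|h\|_{L^\infty})\le CZ^{1/2}$. Since
$\frac29+\frac{11}{18}=\frac56$, the expression \eqref{low} is at most $Ck^{5/6}Z^{3/4}$. \qed

\section{Blowup in two dimensions: proof of the main results}

Given a weak solution on $[0,T)$, we set
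\[
y(t):=-\F(h_0)+\int_0^t\D(h(s))\,ds .
\]
This function is nondecreasing and locally absolutely continuous. By \eqref{liap},
\begin{equation}\label{y}
y(t)\le-\F(h(t))\le Y(t):=\io h^{p+1}(t).
\end{equation}
For $n\le2$, \eqref{e1} gives a superlinear differential inequality for $y$, as in
\cite{Wi,CS}. For $n>2$ we first have to bound $Z$ in terms of $y$.

\begin{lem}\label{lem4.1}
Let $d=2$ and assume \eqref{super} with $n>2$. If $\io h_0^{-3/2}\le A$ and
$\F(h_0)\le-K_0(1+A)$, then
\[
\int_0^tZ(h(s))\,ds\le C(M)\,y(t)^{7/3}\qquad\mbox{for all }t<\min\{T,1\}.
\]
\end{lem}

\proof Since $\F(h)\le-1$, we have $Y\ge1$ and $\io|\nabla h|^2\le Y$. Hence
$\|h\|_{L^\ell}\le C(\ell)Y^{1/2}$ for every $\ell<\infty$, and \eqref{sup} gives
$\|h\|_{L^\infty}\le C(\ell)Z^{1/\ell}Y^{1/2}$. Therefore
\[
\io h^{p-\frac{13}9}|\nabla h|^2\le C(\ell)\,Z^{2/\ell}\,Y^{\frac p2+\frac5{18}} .
\]
As $p<3$, the exponent of $Y$ is smaller than $\frac{16}9$. So for a large fixed $\ell$ and
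any $\eps>0$, the right-hand side is at most $\eps Z+C(\eps)Y^{16/9}$. Since
$\G(h_0)\le|\Omega|+A$, Lemma~\ref{lem2.3} now implies
\[
1+\G(h(t))+\int_0^tZ\le Cw(t),\qquad\mbox{where }w(t):=1+A+\int_0^tY^{16/9}.
\]
From \eqref{e2} we infer $w'\le C\D^{8/9}w^{8/13}$, that is, $(w^{5/13})'\le C\D^{8/9}$. For
$t\le1$, H\"older's inequality gives $\int_0^t\D^{8/9}\le y(t)^{8/9}$. Thus
$w\le C(1+A)+Cy^{104/45}$. The claim follows because $y\ge1+A$ and
$\frac{104}{45}<\frac73$. \qed

\proofof{Theorem~\ref{theo1}} Let $K(M)\ge K_0$ and $y_0:=-\F(h_0)$. If $n\le2$, then
\eqref{e1} and \eqref{y} give $y'\ge cy^{3/2}$ a.e., so that
$T\le Cy_0^{-1/2}\le Cy_0^{-1/32}$.

Now let $2<n\le3$ and $0\le t_1<t_2<\min\{T,1\}$. We integrate \eqref{e3} over $(t_1,t_2)$
with $k:=y(t_2)^{-15/16}$. By \eqref{y}, H\"older's inequality and Lemma~\ref{lem4.1},
\[
(t_2-t_1)\,y(t_1)\le C\big(k^{-1/2}y(t_2)^{1/2}+k^{5/6}y(t_2)^{7/4}\big)=2C\,y(t_2)^{31/32}.
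\]
Consequently the times $t<\min\{T,1\}$ with $2^jy_0\le y(t)\le2^{j+1}y_0$ form an interval of
length at most $C(2^jy_0)^{-1/32}$. Summation over $j\ge0$ gives
$\min\{T,1\}\le Cy_0^{-1/32}$. If $K(M)$ is large, the right-hand side is less than $1$, and
hence it is a bound for $T$. \qed

\proofof{Theorem~\ref{theo2}} Let $0\le u\in C_0^\infty(\R^d)$ have negative energy $\F(u)$
on $\R^d$. For (i), a large multiple of any bump function will do. For (ii), the definition of
$M_c$ allows us to require in addition that $\int u<M$. For large $\lambda$, the function
$u_\lambda(x):=\lambda^{2/(p-1)}u(\lambda x)$ can be regarded as a function on $\Omega$, and
\[
\F(u_\lambda)=\lambda^{\frac4{p-1}+2-d}\F(u)\to-\infty\qquad\mbox{as }\lambda\to\infty .
\]
In (i) we have $u_\lambda\to0$ in $L^r(\Omega)$, and in (ii) we have
$\io u_\lambda=\int u$. Given a smooth $g>0$ of mass $M$, put
\[
h_\lambda:=\Big(1-\frac1M\io u_\lambda\Big)g+u_\lambda .
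\]
These functions have mass $M$ and a uniform positive lower bound. Since
$\io\nabla g\cdot\nabla u_\lambda=-\io u_\lambda\Delta g$ is bounded and
$h_\lambda\ge u_\lambda$, we get $\F(h_\lambda)\le\F(u_\lambda)+C\to-\infty$. This proves
(ii). It also proves (i), because there $h_\lambda\to g$ in $L^r(\Omega)$ and smooth
functions $g$ are dense.

For (iii), by Lemma~\ref{lem2.1} and \eqref{liap} it suffices to show that
$\F(h)\ge c\io|\nabla h|^2-C$ for all $h\ge0$ of mass $M=\io h_0$. For $p<1+\frac2d$ this
follows from the Gagliardo-Nirenberg and Young inequalities. For $p=1+\frac2d$ take
$\chi\in C_0^\infty((0,L)^d)$ with $0\le\chi\le1$, apply \eqref{GN} to $\chi\,h(\cdot+z)$ and
integrate over $z\in\Omega$. The mixed term vanishes, and we obtain
\[
\int\chi^{p+1}\io h^{p+1}\le C_*M^{2/d}\Big(L^d\io|\nabla h|^2+\int|\nabla\chi|^2\io h^2\Big).
\]
Here $\int\chi^{p+1}$ can be made arbitrarily close to $L^d$. Since
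$C_*M^{2/d}<\frac{p(p+1)}2$ and $\io h^2\le\eps\io h^{p+1}+C(\eps)$, the claim follows. \qed

\section{The critical exponent in one dimension}

In this section $d=1$ and $p=3$, so that $Q=h_{xx}+\frac13h^3$. Theorem~\ref{theo3} is a
consequence of the following inequality, which involves no entropy.

\begin{lem}\label{lem5.1}
Let $0<n\le\frac{17}4$. There is $C>0$, depending only on an upper bound for $M$, such that
\[
-\F(h)\le C\Big(\D(h)^{\frac3{n+7}}+L^{-2}\min h\Big)\qquad\mbox{for all }h\in\set .
\]
\end{lem}

We first derive the theorem. For this we use a result of Laugesen and Pugh
\cite[Theorem~6]{LP}: if $m-n\ge1$, every nonconstant positive periodic steady state of class
$C^4$ has larger energy, over a period, than the constant with the same mean value.

\medskip
\proofof{Theorem~\ref{theo3}} We claim that $\D$ has a positive lower bound on the set
$\mathcal N:=\{h\in\set\mid\F(h)\le\F(h_0)\}$. Otherwise $\D(h_j)\to0$ for some
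$h_j\in\mathcal N$. Since $\F(h_0)<0$, Lemma~\ref{lem5.1} gives $\liminf_j\min h_j>0$. Hence
$Q_j-q_j\to0$ uniformly, where $q_j=\frac1{3L}\io h_j^3$ is the mean value of $Q_j$.
Lemma~\ref{lem5.3} below, applied to a full period with $\rho^3=q_j$, shows that $q_j$ is
bounded. So $h_{j,xx}=Q_j-\frac13h_j^3$ is bounded in $L^1$. Thus $h_j$ is bounded in $C^1$,
and then in $C^2$. A subsequence converges in $C^1$ to a positive, hence smooth, solution of
$h_{xx}+\frac13h^3=\mbox{const}$ with mass $M$ and $\F(h)<\F(M/L)$. This contradicts the
result just quoted.

As $\min h\le M/L$, the claim and Lemma~\ref{lem5.1} imply $-\F\le C\D^{3/(n+7)}$ on
$\mathcal N$. The function $y$ in \eqref{y} therefore satisfies $y'\ge cy^{(n+7)/3}$ and$y(0)>0$, so no weak solution is global. The remaining assertions follow from
Theorem~\ref{theo2}\,(ii) and from
\[
\F\Big(\frac ML+\eps\cos\frac{2\pi x}L\Big)-\F\Big(\frac ML\Big)
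=\frac{\eps^2}{4L}(4\pi^2-M^2)+O(\eps^4).
\]
\qed

We turn to Lemma~\ref{lem5.1} and regard $h\in\set$ as a periodic function on $\R$. If $k>0$
and $k\ge\min h$, we call the components $I$ of $\{h>k\}$ {\em $k$-intervals}. They satisfy
$|I|\le L$, $h=k$ on $\partial I$ and $h\in H^3(I)$. We write
\[
\F_I:=\int_I\Big(\frac12h_x^2-\frac1{12}h^4\Big),\qquad M_I:=\int_Ih .
\]

\begin{lem}\label{lem5.2}
Let $I$ be a $k$-interval. Then
\begin{equation}\label{poh1}
-3\F_I\le\frac k3\int_Ih^3+|I|\,\D(h)^{1/2}\Big(\int_Ih^{2-n}\Big)^{1/2}.
\end{equation}
If in addition $k\le1\le\rho$, $Q\le2\rho^3$ in $I$ and $\F_I<0$, then
\begin{equation}\label{neh}
\int_Ih^4\le88\rho^3M_I .
\end{equation}
\end{lem}

\proof The function
\[
S:=(h-k)h_{xx}-\frac12h_x^2+\frac14h^4-\frac k3h^3+\frac1{12}k^4
\]
satisfies $S_x=(h-k)Q_x$ in $I$ and $S\le0$ on $\partial I$. So $S\le\int_Ih|Q_x|$ in $I$. On
the other hand, an integration by parts gives $\int_IS\ge-3\F_I-\frac k3\int_Ih^3$. This
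proves \eqref{poh1}. Under the additional assumptions $\int_Ih_x^2<\frac16\int_Ih^4$, and hence
\[
2\rho^3M_I\ge\int_I(h-k)Q=\int_I\Big(\frac13h^4-h_x^2-\frac k3h^3\Big)
\ge\int_I\Big(\frac16h^4-\frac13h^3\Big).
\]
Now \eqref{neh} follows from $\frac13h^3\le\frac1{12}h^4+\frac{16}3h$. \qed

Where $Q$ is large and $h$ is small, $h$ is strongly convex. This limits the size of the
region in which the film is thin.

\begin{lem}\label{lem5.3}
Let $k,\rho>0$ and $B:=11(M+1)$. Let $J$ be a compact interval with $|J|\le L$ on which
$h\ge k$ and $Q\ge\frac12\rho^3$. Then
\[
|J|\le\frac B\rho\qquad\mbox{and}\qquad\int_Jh^{-r}\le Bk^{\frac12-r}\rho^{-\frac32}
\quad\mbox{for all }r\ge1 .
\]
If moreover $h\le\frac\rho2$ on $\partial J$ and $\max_Jh$ is attained in the interior of $J$,
then $\int_Jh\ge1$.
\end{lem}

\proof We begin with the last statement. Let $H:=\max_Jh=h(x_0)$ with $x_0$ in the interior.
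Then $\frac13H^3\ge Q(x_0)$, so $H>\rho$. Since $h_{xx}\ge-\frac13H^3$ in $J$, we have
$h(x)\ge\frac56H$ whenever $x\in J$ and $|x-x_0|\le1/H$. Thus $[x_0-1/H,x_0+1/H]$ contains no
endpoint of $J$, and $\int_Jh\ge1$.

It follows that a mass of at least $1$ lies between any two components of
$J\cap\{h\le\frac\rho2\}$, so there are at most $M+1$ of them. On each of them
$h_{xx}\ge\frac13\rho^3$. Hence $h(x)\ge k+\frac16\rho^3(x-x_1)^2$ there, where $x_1$ is a
minimum point of $h$ on that component. Each component therefore has length at most $4/\rho$
and contributes at most $8(k\rho^3)^{-1/2}$ to $\int_Jh^{-1}$. The rest of $J$ has measure at
most $2M/\rho$. On it $h^{-1}\le(k\rho/2)^{-1/2}$, so it contributes at most
$3M(k\rho^3)^{-1/2}$. This proves the claim for $r=1$, and in general
$h^{-r}\le k^{1-r}h^{-1}$. \qed

\proofof{Lemma~\ref{lem5.1}} Passing from $h$ to $\lambda^{-1}h(\cdot/\lambda)$ preserves the
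mass and changes the period to $\lambda L$. It multiplies $\F$ and $L^{-2}\min h$ by
$\lambda^{-3}$, and $\D$ by $\lambda^{-n-7}$. We may take any
$\lambda>\max\{\D^{1/(n+7)},\min h\}$, and $(\min h)^3\le M^2L^{-2}\min h$. It is therefore
enough to prove
\begin{equation}\label{norm}
-\F(h)\le C\,\Gamma,\qquad\Gamma:=1+L^{-2}\min h,
\end{equation}
for $\D(h)\le1$ and $\min h\le1$, with $C$ independent of $L$.

Let $K:=8B$ and $\rho_*:=\sqrt K>2$. We claim that each $1$-interval $I$ is contained in a
$k$-interval $I'$, for some $k\le1$, such that
\begin{equation}\label{claim}
-\F_{I'}\le C\,\Gamma M_{I'} .
\end{equation}
If $Q\le\rho_*^3$ in $I$, this holds for $I'=I$ by \eqref{neh}. Otherwise $Q(x_0)=\rho^3$ for
some $x_0\in I$ and $\rho>\rho_*$. Let $k_0:=K\rho^{-2}<1$. We show that
\begin{equation}\label{osc}
|Q-\rho^3|<\tfrac12\rho^3\quad\mbox{on each compact interval }J\ni x_0
\mbox{ with }|J|\le L\mbox{ and }\min_Jh\ge k_0 .
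\end{equation}
If this fails, we shrink $J$ so that $|Q-\rho^3|\le\frac12\rho^3$ on $J$, with equality at one
point. Using $h^{-n}\le1+h^{-17/4}$ and Lemma~\ref{lem5.3}, we find
\[
\frac{\rho^6}4\le\Big(\int_J|Q_x|\Big)^2\le\int_Jh^{-n}
\le\frac B\rho+BK^{-\frac{15}4}\rho^6<\frac{\rho^6}8+\frac{\rho^6}8,
\]
a contradiction.

Now let $k:=\max\{k_0,\min h\}$, and let $I'$ be the $k$-interval containing $I$. By
\eqref{osc} and Lemma~\ref{lem5.3}, $|I'|\le B/\rho$ and $M_{I'}\ge1$. If $k>k_0$, then
\eqref{osc} holds on a full period, so that $L\le B/\rho$. In either case
$k\rho^2\le C\Gamma$. To prove \eqref{claim} we may assume $\F_{I'}<0$. Then \eqref{neh} and
H\"older's inequality give $\int_{I'}h^3\le C\rho^2$ and $\int_{I'}h^2\le C\rho$. Using
Lemma~\ref{lem5.3} once more,
\[
\int_{I'}h^{2-n}\le\int_{I'}h^2+\int_{I'}h^{-\frac94}
\le C\rho+Bk_0^{-\frac74}\rho^{-\frac32}\le C\rho^2 .
\]
Thus \eqref{poh1} yields $-3\F_{I'}\le Ck\rho^2+C\le C\Gamma M_{I'}$, which is \eqref{claim}.

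The compact set $\{h\ge2\}\subset\Omega$ is covered by finitely many $1$-intervals. The
corresponding arcs $I'$ are components of superlevel sets of $h$, so any two of them are
nested or disjoint. We sum \eqref{claim} over the maximal ones. Outside these arcs
$\frac1{12}h^4\le h$, and \eqref{norm} follows. \qed

\begin{rem}\label{rem5}\rm
For $n>\frac{17}4$ there are smooth positive $h_j$ of bounded mass with
$\F(h_j)\to-\infty$ and $\D(h_j)\to0$, so Lemma~\ref{lem5.1} fails. The example, like the
truncation above, is modelled on the Landau-Levich film \cite{LL} behind a receding meniscus.

For small $\eps>0$, let $u$ be the periodic solution of $u''+\frac13u^3=1$ with minimum
$u(0)=\eps$. Its period $P$ and its mass per period have positive finite limits as
$\eps\to0$. The quantity $uu''-\frac12u'^2+\frac14u^4$ is constant and equals
$\eps-\eps^4/12$. Integrating it shows that the energy of $u$ on $[0,P]$ is
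$-\frac P3(\eps-\eps^4/12)$.

Keep $u$ on $[0,P]$, and cut off $u-\eps$ smoothly on the two adjacent intervals of length
$\sqrt\eps$. The resulting function $v\ge\eps$ is constant farther out. On these two intervals
$v^{(j)}=O(\eps^{1-j/2})$ for $0\le j\le3$. For large $\lambda$, the function
$h(x):=\lambda v(\lambda x)$ can be regarded as a function on $\Omega$, and
\[
\F(h)\le-c\,\eps\lambda^3,\qquad\D(h)\le C\eps^{n-\frac12}\lambda^{n+7},
\qquad\io h\le C+L\lambda\eps .
\]
It remains to take $\eps=\lambda^{-b}$ with $\frac{2n+14}{2n-1}<b<3$, which is possible
exactly when $n>\frac{17}4$.
\end{rem}

\end{document}
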